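\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Prob}[Th]{Problem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\gf}{{\mathbb F}}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\nm}{{\rm N}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{New flock generalized quadrangles and a complete characterization of BLT-sets on curves of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q=p^h$ with $p\ge5$. We use the Hasse--Weil bound to find all BLT-sets of $Q(4,q)$ that lie on an absolutely irreducible curve of degree at most a constant times $q^{1/4}$. Besides six known families, the list contains five new ones, carried by a rational curve of degree ten. This settles the question whether there are further infinite families of flocks of the quadratic cone in odd characteristic. For every large $q$ prime to $6$ we obtain new generalized quadrangles of order $(q^2,q)$ and at least $(q+1)/(2h)$ inequivalent flocks.
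\end{abstract}

\section{Introduction}

A flock of the quadratic cone in ${\rm PG}(3,q)$ is a partition of the cone, without its vertex, into $q$ conics. Every flock yields a translation plane of order $q^2$ \cite{FT} and a generalized quadrangle of order $(q^2,q)$ \cite{Kantor,Thas}, and flocks are one of the few sources of non-classical finite quadrangles. For odd $q$ they are described by \emph{BLT-sets} \cite{BLT}. These are the sets $\cB$ of $q+1$ points of the quadric $Q(4,q)$ such that no point of the quadric is orthogonal to three points of $\cB$. Up to equivalence, flocks correspond to pairs $(\cB,P)$ with $P\in\cB$. Two flocks give isomorphic quadrangles exactly when their BLT-sets are equivalent under ${\rm P\Gamma O}(5,q)$ \cite{BLT,Payne,PT}.

Nine infinite families of BLT-sets are known. The Ganley family \cite{GJ} and the Law--Penttila family \cite{LP1} exist only in characteristic $3$. The sets of Fisher's family lie on a union of two conics \cite{FT,PT}. The other six \cite{FT,GJ,Kantor,Penttila} are given in Table \ref{known}, where $\nu$ is a nonsquare of $\gf_q$. A triple $(a,b,c)$ there stands for the points $P(t)=(1,a,b,c,b^2-4ac)$, $t\in\gf_q\cup\{\infty\}$, of the quadric $X_0X_4=X_2^2-4X_1X_3$. The last row lists points of the quadric $x^{q+1}+y^{q+1}=z^2$ of $\gf_{q^2}^2\oplus\gf_q$, with $t^{q+1}=1$.

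\begin{table}[h]
\caption{Known BLT-sets on irreducible curves, $p\ge5$}\label{known}
\centering
\begin{tabular}{llll}
\toprule
Family & Condition & Coordinates & $\ip{P(s)}{P(t)}$, up to scaling\\
\midrule
Linear & none & $(t,0,-\nu t)$ & $(s-t)^2$\\
Kantor--Knuth & $\sigma=p^j>1$ & $(t,0,-\nu t^\sigma)$ & $(s-t)^{\sigma+1}$\\
Fisher--Thas--Walker & $q\equiv2\pmod3$ & $(t,3t^2,3t^3)$ & $(s-t)^4$\\
Kantor likeable & $p=5$ & $(t,t^2,\nu t+2t^3+t^5/\nu)$ & $(s-t)^2((s-t)^2-\nu)^2$\\
Kantor monomial & $q\equiv\pm2\pmod5$ & $(t,5t^3,5t^5)$ & $(s-t)^2(s^2+3st+t^2)^2$\\
Penttila & $q\equiv\pm1\pmod5$ & $(2t^2,t^3,\sqrt5)$ & $(s-t)^2(s^2+3st+t^2)^2$\\
\bottomrule
\end{tabular}
\end{table}

To our knowledge no family has been added since 2001, and none with $p\ge5$ since 1998. On the other hand, the searches of Law and Penttila \cite{LP2} and Betten's classification for $q\le67$ \cite{Betten} produced many BLT-sets outside the nine families. They left the following problem open.

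\begin{Prob}\label{prob}
Are there further infinite families of BLT-sets, and hence of flocks and of flock generalized quadrangles of odd order? More generally, determine all BLT-sets.
\end{Prob}

Point counting has been applied to special cases. Ball, Blokhuis and Lavrauw \cite{BBL} classified the semifield flocks with large kernel. The closest work to ours is that of Bartoli, Durante and Grimaldi \cite{BDG}, on the classification of flocks whose coordinates are polynomials of degree below about $(q/6.3)^{3/13}$. That hypothesis is restrictive. It asks for a rational curve that is met by the tangent hyperplane at one point of $\cB$ in that point only, which already fails for Penttila's curve.

We allow curves of any genus and follow the plan by which Li, Li, Helleseth and Qu \cite{LLHQ} characterized a class of APN quadrinomials. They showed that a trace condition holding at almost all points forces a double cover to split, by the Hasse--Weil bound, and then found all solutions of the resulting identity. Here the quadratic character replaces the trace, and the identity says that $\ip{P(s)}{P(t)}$ is a square. It turns out to have one unexpected solution.

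Throughout, $q=p^h$ with $p\ge5$. Let $E$ be a cubic $\gf_q$-algebra and $\delta\in E^*$ an element as in Table \ref{new}, where $\nu'$ is a nonsquare of $\gf_{q^2}$.

\begin{table}[h]
\caption{The five new families}\label{new}
\centering
\begin{tabular}{lllc}
\toprule
Condition & $E$ & $\delta$ & Group order\\
\midrule
$q\equiv2\pmod3$ & $\gf_q\times\gf_q\times\gf_q$ & $(1,1,1)$ & $24$\\
$q\equiv2\pmod3$ & $\gf_q\times\gf_q\times\gf_q$ & $(1,1,\nu)$ & $8$\\
$q\equiv2\pmod3$ & $\gf_{q^3}$ & $1$ & $3$\\
$q\equiv1\pmod3$ & $\gf_q\times\gf_{q^2}$ & $(1,1)$ & $4$\\
$q\equiv1\pmod3$ & $\gf_q\times\gf_{q^2}$ & $(1,\nu')$ & $4$\\
\bottomrule
\end{tabular}
\end{table}

Write $\tr$ and $\nm$ for the trace and norm of $E$, and $E_0$ for the kernel of $\tr$. We realize $Q(4,q)$ in $E\oplus E_0$ by the nondegenerate form
\[
\ip{(u,v)}{(u',v')}=\tr(\delta uu')-\nm(\delta)\tr(vv').
\]
For a point $x$ of the conic $\tr(\delta x^2)=0$ in the plane $\mathbb P(E)$, put
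\begin{equation}\label{Px}
P(x)=\bigl(x\,(4a^2-\tr(a^2)),\ 4\,\nm(x)\,a\bigr),\qquad a=\delta x^2.
\end{equation}
Let $\cB(E,\delta)$ be the image under $P$ of the $q+1$ rational points of the conic. We prove two theorems.

\begin{Th}\label{main1}
Each $\cB(E,\delta)$ is a BLT-set. Moreover:
\begin{enumerate}[(1)]
\item if $q\ge23$, it is not equivalent to a member of any of the nine known families;
\item if $q>100$, different rows of Table \ref{new} give inequivalent sets, and the stabilizer of $\cB(E,\delta)$ in ${\rm PGO}(5,q)$ has the order shown.
\end{enumerate}
\end{Th}

\begin{Th}\label{main2}
Let $\cB$ be a BLT-set and let $\cC\subset{\rm PG}(4,q)$ be an absolutely irreducible curve over $\gf_q$ of degree $d$. Suppose that
\[
\#(\cB\cap\cC)>d\,(3d+\log_2q)\sqrt q .
\]
Then the rational points of $\cC$ form a BLT-set equivalent to one in Table \ref{known} or Table \ref{new}. In particular, if $\cB\subset\cC$ and $d(3d+\log_2q)\le\sqrt q$, then $\cB$ is one of these sets.
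\end{Th}

\begin{Rem}
\emph{Theorem \ref{main1} answers the first question of Problem \ref{prob}, and Theorem \ref{main2} solves the second for curves of small degree. For $q>100$ we get two or three non-isomorphic quadrangles outside the known flock families. The reciprocals of the group orders add up to $1/2$ in both congruence classes, so these quadrangles come from at least $(q+1)/(2h)$ inequivalent flocks. In particular the number of flocks over a prime field tends to infinity with the prime. The nine known families give only a bounded number there.}
\end{Rem}

Section \ref{pre} collects the tools and outlines the argument in five steps, which are carried out in Section \ref{proof}. Section \ref{concl} lists what remains open. Two computations are deferred to the appendix.

\section{Preliminaries}\label{pre}

Let $V$ be a $5$-dimensional $\gf_q$-space with a nondegenerate symmetric form $\ip{\ }{\ }$ of determinant $\dd$, and let $\cQ$ be its quadric. Three vectors $P_1,P_2,P_3$ on $\cQ$ have Gram determinant $2\ip{P_1}{P_2}\ip{P_2}{P_3}\ip{P_3}{P_1}$. A binary form is anisotropic exactly when minus its determinant is a nonsquare. This gives the standard criterion \cite{BOP}: $q+1$ points of $\cQ$ form a BLT-set if and only if
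\begin{equation}\label{crit}
-2\dd\,\ip{P_1}{P_2}\ip{P_2}{P_3}\ip{P_3}{P_1}\ \text{ is a nonsquare}
\end{equation}
for any three of them. In particular no two of them are orthogonal.

We write $\chi$ for the quadratic character of $\gf_q$. Points of curves are taken over $\overline{\gf}_q$ unless they are called rational, and ``general'' excludes finitely many points. A divisor is \emph{even} if all its multiplicities are even.

\subsection{Some facts on algebraic curves}

The following results are classical; see \cite{HKT}.

\begin{Lemma}[Hasse--Weil bound]\label{HW}
Let $X$ be a smooth projective absolutely irreducible curve of genus $g$ over $\gf_q$. Then $\#X(\gf_q)\le q+1+2g\sqrt q$. Suppose that $f\in\gf_q(X)$ has odd order at some point, and let $S$ be a finite set containing its zeros and poles. Then
\[
\Bigl|\sum_{t\in X(\gf_q)\setminus S}\chi(f(t))\Bigr|\le(2g-2+\#S)\sqrt q.
\]
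\end{Lemma}

\begin{Lemma}\label{genus}
An irreducible plane curve of degree $d$ has genus $(d-1)(d-2)/2-\sum_z\delta_z$, the sum running over its singular points. If $k$ smooth and pairwise tangent branches pass through $z$, then $\delta_z\ge k(k-1)$.
\end{Lemma}

By projection, the genus and the number of singular points of any irreducible curve of degree $d$ are at most $d^2/2$. Likewise, distinct irreducible curves of degrees $d$ and $d'$ share at most $dd'$ points.

We use the Klein correspondence. Let $(W,\omega)$ be a symplectic $4$-space over $\gf_q$. Points of $\cQ$ are identified with isotropic lines $\gamma\wedge\eta$ of $\mathbb P(W)$, and $\ip{\ }{\ }$ with a multiple of the exterior product. Thus orthogonal points are lines that meet. A line of $\cQ$ is the pencil of isotropic lines through a point of $\mathbb P(W)$.

An irreducible curve $\Gamma\subset\mathbb P(W)$ is a \emph{contact curve} if its tangent lines are isotropic, that is, $\omega(\gamma,\gamma')=0$. Then also $\omega(\gamma,\gamma'')=0$. So the plane $z^\perp$ meets $\Gamma$ with multiplicity at least $3$ at a general point $z\in\Gamma$. If $\Gamma$ lies in a plane $y^\perp$, then all its tangents pass through $y$, and the projection from $y$ is constant or inseparable. As $p\ge5$, there are no contact conics, and contact cubics are twisted.

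\begin{Lemma}\label{local}
Let $L(\epsilon)=\gamma\wedge\eta$ be an isotropic line, where $\gamma,\eta$ are power series in $\epsilon$ that are independent at $0$, and $\gamma=\gamma_0+x\gamma_1+x^2\gamma_2+\cdots$ with $x=\epsilon^\sigma$. Let $M$ be an isotropic line through $\gamma_0$, and suppose that $\gamma_1$ lies on neither $M$ nor $L(0)$.
\begin{enumerate}[(1)]
\item If $\gamma_1\notin\gamma_0^\perp$ and $M\ne L(0)$, then $\ip M{L(\epsilon)}$ has order $\sigma$.
\item If $\gamma_1,\gamma_2\in\gamma_0^\perp$, then $\ip M{L(\epsilon)}$ has order $2\sigma$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Up to a constant, $\ip ML$ is the determinant of the images of $\gamma$ and $\eta$ in $W/M$. In (1) we have $M+L(0)=\gamma_0^\perp$, so $\gamma_1$ and $\eta(0)$ are independent modulo $M$.

In (2), take as coordinates on $W/M$ a linear form with value $1$ at $\gamma_1$, and $\omega(\gamma_0,\cdot)$. Then $\gamma$ has coordinates $(x+O(x^2),O(x^3))$. The second coordinate of $\eta$ is $\omega(\gamma_0-\gamma,\eta)=-x\,\omega(\gamma_1,\eta)+O(x^2)$. Finally $\omega(\gamma_1,\eta(0))\ne0$, because $\gamma_1\notin L(0)=L(0)^\perp$.
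\end{proof}

\subsection{Square curves and the proof sketch of Theorems \ref{main1} and \ref{main2}}

Let $\cC\subset\cQ$ be an absolutely irreducible curve over $\gf_q$ of degree $d$ whose linear span is nondegenerate. Let $P:X\to\cC$ be its normalization, $g$ the genus of $X$, and $H$ the hyperplane bundle on $X$. The \emph{kernel}
\[
K(s,t)=\ip{P(s)}{P(t)}
\]
is a section of $H\boxtimes H$. Let $D$ be its divisor on $X\times X$, let $D_s$ be the divisor of $K(s,\cdot)$, which has degree $d$, and let $\Delta$ be the diagonal. Nondegeneracy of the span has three consequences. The divisor $D$ contains no fibre of either projection. If $D_s=D_t$, then $P(s)=P(t)$. The sections $K(s,\cdot)$ span the same space as the coordinates of $P$.

We call $\cC$ a \emph{square curve} if there are a line bundle $\cL$ with $\cL^2\cong H$, a section $F$ of $\cL\boxtimes\cL$ and a constant $\kappa$, all over $\gf_q$, such that
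\begin{equation}\label{square}
K=\kappa F^2\quad\text{and}\quad-2\kappa\dd\ \text{ is a nonsquare}.
\end{equation}
By \eqref{crit}, the curves of Table \ref{known} are square curves.

\begin{Lemma}\label{kernel}
\begin{enumerate}[(1)]
\item An $\gf_q$-isomorphism between the pairs $(X,D)$ of two square curves is induced by a similarity of the ambient spaces.
\item The lowest homogeneous part of a local expansion of $K$ has at most five terms. If $K$ is written as a polynomial, the same holds for its highest homogeneous part.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) After scaling one form, the two kernels are equal. As the spans are nondegenerate, matching the vectors $P(s)$ gives an isometry between the spans over $\gf_q$. By \eqref{square} the ambient spaces have the same determinant modulo squares, so Witt's theorem extends the isometry.

(2) The coefficient matrix of $K$ has rank at most $5$. An extreme homogeneous part with $m$ terms gives an invertible triangular $m\times m$ submatrix.
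\end{proof}

{\bfseries The proof sketch.}
\begin{enumerate}[Step 1).]
\item Use the Hasse--Weil bound to show that the curve in Theorem \ref{main2} is a square curve. See Proposition \ref{step1}.
\item View a square curve as a ruled surface in $\mathbb P(W)$, and show that $D$ has one of three shapes. See Proposition \ref{step2}.
\item Solve the first two shapes by comparing coefficients. This gives Table \ref{known}.
\item Show that $\cB(E,\delta)$ is a BLT-set outside the known families.
\item Show that the third shape gives exactly Table \ref{new}, and determine the equivalences.
\end{enumerate}

\section{The detailed proof of Theorems \ref{main1} and \ref{main2}}\label{proof}

\subsection{The proof of Step 1).}

\begin{Prop}\label{step1}
Under the hypothesis of Theorem \ref{main2}, $\cC$ is a square curve.
\end{Prop}
\begin{proof}
Put $m=\#(\cB\cap\cC)$. A line contains at most two points of $\cB$, and $m\le q+1$, so $4\le d^2<\sqrt q$. Since $m>2d$, we have $\cC\subset\cQ$. A nonzero radical of the span of $\cC$ would contain a rational point of $\cQ$ orthogonal to all of $\cB\cap\cC$. Hence the span is nondegenerate.

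Suppose that $D$ is not even. For general $s$, a component of $D$ of multiplicity $\mu$ contributes to $D_s$ points of multiplicity $\mu$ times a power of $p$, and distinct components contribute distinct points. So there is a point $s^*$ such that $D_{s^*}$ is not even and lies over smooth points of $\cC$.

We claim that $D_s$ is even for at most $d^3+d^2$ points $s$. We may assume that $d$ is even. Choose linear forms $l_0,l_1$ such that $l_0/l_1$ takes finite and distinct values on the support of $D_{s^*}$. Evaluate the Chow form of $\cC$ at the hyperplanes $P(s)^\perp$ and $\tau l_1=l_0$. The result is a polynomial $\sum_ic_i(s)\tau^{d-i}$ proportional to $\prod_{t\in D_s}(\tau l_1-l_0)(P(t))$, and each $c_i$ is a form of degree $d$ in $P(s)$. This polynomial is a square when $D_s$ is even, and is not a square for $s=s^*$. Extracting the square root from the leading term downwards shows that monic squares of degree $d$ are defined by equations of degree at most $d$ in the coefficients. Take such an equation in the $c_i/c_0$ that fails at $s^*$, and multiply it by $c_0^{d+1}$. We get a form of degree $d^2+d$ in $P(s)$ that vanishes whenever $D_s$ is even, but not at $s^*$. This proves the claim.

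Let $r=\lceil\frac12\log_2q\rceil$, so that $r+1\le\log_2q$. At least $m-d^3-\frac32d^2>rd^2$ smooth points $P(s)$ of $\cC$ lie in $\cB$ and have $D_s$ not even. By the symmetry of $K$, the support of one $D_s$ meets that of $D_{s'}$ for at most $d^2$ points $s'$. So among these points we can choose $s_0,\dots,s_r$ such that the $D_{s_i}$ have pairwise disjoint supports.

Put $f_i=K(s_i,\cdot)/K(s_0,\cdot)$ for $1\le i\le r$. Every nonempty product of distinct $f_i$ has odd order somewhere. By \eqref{crit}, $\chi(f_i)$ takes a constant value $e_i$ at the remaining points of $\cB\cap\cC$. Sum $2^{-r}\prod_i(1+e_i\chi(f_i))$ over the rational points outside the supports of the $D_{s_i}$. Lemma \ref{HW} gives
\[
m\le\frac{d^2}2+r+1+\frac{q+1}{2^r}+\bigl(2g+(r+1)d\bigr)\sqrt q\le(5+d^2+d\log_2q)\sqrt q ,
\]
which contradicts the hypothesis.

Thus $D=2D'$. The class of $D'_s$ varies algebraically in the finite set of square roots of $H$, so it is a constant $\cL$. Taking $s$ rational shows that $\cL$ is defined over $\gf_q$. By symmetry and the seesaw principle, $D'$ is the divisor of a section $F$ of $\cL\boxtimes\cL$. Hence $K=\kappa F^2$. Applying \eqref{crit} to three smooth points of $\cC$ in $\cB$ shows that $-2\kappa\dd$ is a nonsquare.
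\end{proof}

\subsection{The proof of Step 2).}

\begin{Prop}\label{step2}
For a square curve we have $g=0$, and one of the following holds.
\begin{enumerate}[(i)]
\item $D=d\Delta$.
\item $d=6$, and $D/2$ is the sum of $\Delta$ and the graphs of $\theta$ and $\theta^{-1}$. Here $\theta\ne1$ is an automorphism of $X$ whose Frobenius conjugate is $\theta^{-1}$.
\item $d=10$, and there are distinct contact cubics $\Gamma_\pm$ and maps $\gamma_\pm:X\to\Gamma_\pm$ of degree $3$, interchanged by Frobenius, with $P(s)=\gamma_+(s)\wedge\gamma_-(s)$ for general $s$. Moreover $D=2(Z_++Z_--\Delta)$, where $Z_\pm$ is the divisor $\gamma_\pm(s)=\gamma_\pm(t)$.
\end{enumerate}
\end{Prop}
\begin{proof}
In (i), all divisors $d(s-t)$ are principal. So $X$ has finite image in its Jacobian, and $g=0$.

We call the lines $P(s)$ of $\mathbb P(W)$ \emph{generators}. A prime denotes differentiation with respect to a separating variable. Since $D$ is even, both partial derivatives of $K$ vanish on it. Hence for general $s$ and any $t\ne s$ in $D_s$, the point $t$ is also general, and
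\begin{equation}\label{touch}
\text{the line of $\cQ$ joining $P(s)$ and $P(t)$ is orthogonal to $P'(s)$ and to $P'(t)$.}
\end{equation}

{\bfseries Case B.1: $\ip{P'}{P'}=0$.} Then $P$ and $P'$ span a line of $\cQ$, and it is the only line of $\cQ$ orthogonal to both. It is the pencil through a point $\gamma(s)\in\mathbb P(W)$. The map $\gamma$ is not constant, since $\cC$ is not a line. Let $\Gamma$ be its image and $\sigma$ its inseparable degree. By \eqref{touch}, for general $s$ the support of $D_s$ is the fibre of $\gamma$ through $s$.

Suppose that a general fibre contains two points $s\ne t$. Then a general generator is not the tangent of $\Gamma$ at $\gamma(s)$, for otherwise $P(s)=P(t)$. So Lemma \ref{local} applies at every point of the fibre. If $\Gamma$ is not a contact curve, then $t$ has odd multiplicity $\sigma$ in $D_s$, which is impossible. If $\Gamma$ is a contact curve, then every point of the fibre has multiplicity $2\sigma$ in both $D_s$ and $D_t$. This gives $D_s=D_t$, which is also impossible. Thus a general fibre is one point, and (i) holds.

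{\bfseries Case B.2: $\ip{P'}{P'}\ne0$.} Expanding $K=\kappa F^2$ along $\Delta$ shows that $-\frac12\ip{P'}{P'}$ is $\kappa$ times a square in $\gf_q(X)$. The binary space $\{P,P'\}^\perp/P$ therefore has determinant $2\kappa\dd$ modulo squares. By \eqref{square}, its two isotropic lines are defined over $\gf_{q^2}(X)$ and are interchanged by Frobenius. They give the two lines of $\cQ$ through $P$ that are orthogonal to $P'$. These are the pencils through two points $\gamma_+(s)$ and $\gamma_-(s)$, and $P=\gamma_+\wedge\gamma_-$. (Over $\mathbb C$ these points trace the classical asymptotic curve of a ruled surface in a linear complex.)

Since $P'\wedge P'\ne0$, the vectors $\gamma_+,\gamma_-,\gamma_+',\gamma_-'$ are independent. The pencil through $\gamma_+$ is orthogonal to $P'$, so $\gamma_+\wedge w\wedge\gamma_+'\wedge\gamma_-=0$ for all $w\in\gamma_+^\perp$. The same holds with the signs exchanged. Hence
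\begin{equation}\label{plane}
\gamma_\pm^\perp={\rm span}(\gamma_+,\gamma_-,\gamma_\pm').
\end{equation}
So $\gamma_\pm$ maps $X$ separably onto a contact curve $\Gamma_\pm$, and a general generator $P(s)$ is not the tangent of $\Gamma_\pm$ at $\gamma_\pm(s)$. By Frobenius, $\Gamma_+$ and $\Gamma_-$ have the same degree $n$, and the same number $k$ of generators pass through a general point of each.

By \eqref{touch}, a general generator $P(s)$ meets another generator $P(t)$ only in a point that is one of $\gamma_\pm(s)$ and also one of $\gamma_\pm(t)$. By Lemma \ref{local}(2) with $\sigma=1$, all multiplicities in $D_s$ equal $2$. Therefore
\[
d=2+2(k-1)+2(k-1)=4k-2.
\]
If $k=1$ we have (i), so let $k\ge2$.

Take a general plane $\Pi$ of $\mathbb P(W)$; it contains no generator. Consider the map $s\mapsto P(s)\cap\Pi$, which is given by sections of $H$ without common zero and is generically injective. By \eqref{plane}, each point $z$ of $\Pi\cap(\Gamma_+\cup\Gamma_-)$ is the image of $k$ points at which the map is an immersion, all with tangent $\Pi\cap z^\perp$. So the map is birational onto a plane curve of degree $d$. Lemma \ref{genus} gives
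\begin{equation}\label{count}
\deg(\Gamma_+\cup\Gamma_-)\,k(k-1)\le(4k-3)(2k-2)-g .
\end{equation}

Next let $z\in\Gamma_+$ be general. The plane $z^\perp$ does not contain $\Gamma_-$. Otherwise $\Gamma_+$ and $\Gamma_-$ would be mutually orthogonal isotropic lines, hence equal, and $P$ would be constant. The plane does contain the $k$ generators through $z$, and so it contains $k$ points of $\Gamma_-$ other than $z$.

If $\Gamma_+=\Gamma_-$, the plane also meets this curve three times at $z$, so $n\ge k+3$. Then \eqref{count} gives $k(k+3)\le8k-6$, so $k\le3$. Here $k=\deg\gamma_++\deg\gamma_-$ is even. Thus $k=2$, and \eqref{count} forces $g=0$. Both $\gamma_\pm$ are birational, and (ii) holds with $\theta=\gamma_-^{-1}\gamma_+$.

If $\Gamma_+\ne\Gamma_-$, then $n\ge\max(k,3)$, because there are no contact conics. Now \eqref{count} gives $nk\le4k-3$. This forces $k=n=3$ and then $g=0$, which is (iii).
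\end{proof}

\subsection{The proof of Step 3).}

We show that a square curve of shape (i) or (ii) is equivalent to a curve of Table \ref{known}. By Lemma \ref{kernel}(1) it suffices to find its kernel. Note that $K$ is not a polynomial in $t^j$ for any $j>1$, since $P$ is birational.

{\bfseries Case C.1: shape (i).} Here $K=\kappa(s-t)^d$, with $d$ even and $p\nmid d$. If $d_i$ are the base-$p$ digits of $d$, then $K$ has $\prod(d_i+1)$ terms by Lucas' theorem. Lemma \ref{kernel}(2) leaves $d=2$, $d=p^j+1$ and $d=4$. These are the first three rows. For $d=4$ the curve spans $V$, so the kernel determines the form on $V$, and \eqref{square} becomes the condition that $-3$ is a nonsquare.

{\bfseries Case C.2: shape (ii), where $\theta$ has one fixed point.} That point is rational, so we may take $\theta(t)=t+\alpha$ with $\alpha^q=-\alpha$. Then $\alpha^2$ is a nonsquare of $\gf_q$, and $K=\kappa(s-t)^2((s-t)^2-\alpha^2)^2$. The highest part $(s-t)^6$ has seven terms unless $p=5$. This is the likeable family.

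{\bfseries Case C.3: shape (ii), where $\theta$ has two fixed points.} Over $\overline{\gf}_q$ we may take $\theta(t)=\lambda t$. Then $F$ is proportional to $s^3+cs^2t-cst^2-t^3$ with $c=-1-\lambda-\lambda^{-1}$. The square of this cubic has coefficients
\[
1,\quad 2c,\quad c^2-2c,\quad -2c^2-2,\quad c^2-2c,\quad 2c,\quad 1 .
\]
So $c\in\{0,2\}$. For $c=0$ the kernel is a polynomial in $t^3$. Hence $c=2$, $F=(s-t)(s^2+3st+t^2)$ and $\lambda^2+3\lambda+1=0$. Also $p\ne5$, because $\lambda\ne1$.

If the fixed points are rational, we can take $t$ defined over $\gf_q$. Then $\lambda^q=\lambda^{-1}$, so $5$ is a nonsquare, and we have Kantor's monomial family. If they are conjugate, we can scale $t$ so that Frobenius acts by $t\mapsto t^{-q}$. Then $\lambda^q=\lambda$, so $5$ is a square, and we have Penttila's family.

\subsection{The proof of Step 4).}

For any \'etale cubic algebra $E$, the trace form splits as $\gf_q\perp E_0$. Its determinant is a square unless $E=\gf_q\times\gf_{q^2}$. Since $\tr(1)=3$, the algebras in Table \ref{new} are exactly those for which
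\begin{equation}\label{aniso}
\tr(v^2)\ \text{ is anisotropic on }E_0 .
\end{equation}
For each of them, the listed $\delta$ represent the orbits of ${\rm Aut}(E)$ on $E^*/\gf_q^*E^{*2}$.

\begin{Lemma}\label{decic}
For points $x,x'$ of the conic and $z=\delta xx'$ we have
\begin{equation}\label{identity}
\ip{P(x)}{P(x')}=\tr(z)\,\bigl(3\tr(z^2)-\tr(z)^2\bigr)^2 .
\end{equation}
The map \eqref{Px} is an injective morphism onto a curve of degree $10$, and $\cQ$ is the only quadric containing this curve.
\end{Lemma}
\begin{proof}
See the first part of the appendix.
\end{proof}

Let $x,x'$ be distinct rational points of the conic, so that $\tr(z)\ne0$. We claim that \eqref{identity} is nonzero. The last factor is the square of $3\tr(z_0^2)$, where $z_0=z-\tr(z)/3\in E_0$. If it vanishes, then $z\in\gf_q^*$ by \eqref{aniso}. In that case $a=\delta x^2$ is invertible and $\delta x'^2=z^2/a$, so $\tr(a)=\tr(1/a)=0$. Then $\tr(a^2)=\tr(a)^2-2\nm(a)\tr(1/a)=0$, contrary to \eqref{aniso}. This proves the claim.

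Now take three rational points of the conic. They form a basis of $E$. By \eqref{identity}, $2\ip{P_1}{P_2}\ip{P_2}{P_3}\ip{P_3}{P_1}$ equals the determinant of the form $\tr(\delta xx')$ modulo nonzero squares. Hence the expression in \eqref{crit} is, modulo nonzero squares, minus the determinant of $E_0$. This is a nonsquare by \eqref{aniso}. Thus $\cB(E,\delta)$ is a BLT-set.

If $q\ge23$, a quadric through its $q+1>20$ points contains the curve, and so equals $\cQ$. But every known family with $p\ge5$ lies on a second quadric. The linear and Kantor--Knuth sets lie in a hyperplane, and Fisher's sets lie in a union of two hyperplanes. The others lie on rational curves of degree at most $6$, which impose at most $13$ conditions on the $15$-dimensional space of quadratic forms. This proves Theorem \ref{main1}(1).

\subsection{The proof of Step 5).}

\begin{Lemma}\label{unique}
Any two square curves of shape (iii) are equivalent over $\overline{\gf}_q$. The two divisors $Z_\pm-\Delta$ of such a curve are irreducible.
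\end{Lemma}
\begin{proof}
See the second part of the appendix.
\end{proof}

In a parameter of the conic, $\tr(\delta xx')$ is a multiple of $(s-t)^2$. So Step 4 shows that the curve \eqref{Px} is a square curve of degree $10$ with $D\ne10\Delta$. It therefore has shape (iii).

Conversely, let $\cC$ have shape (iii). Embed $X$ over $\gf_q$ as a conic in a plane $\mathbb P(T)$, with bilinear form $\beta_0$. By Lemma \ref{unique} and \eqref{identity}, there are coordinates on $T\otimes\overline{\gf}_q$ in which $K$ is proportional to $\beta_0\beta_1^2\beta_2^2$, where
\[
\beta_j=y_1y_1'+\zeta^jy_2y_2'+\zeta^{2j}y_3y_3'
\]
and $\zeta$ is a primitive cube root of unity. The divisors of $\beta_1$ and $\beta_2$ are the irreducible curves $Z_\pm-\Delta$. So Frobenius interchanges $\beta_1$ and $\beta_2$ up to scalars.

Use $\beta_0$ to turn bilinear forms into operators on $T$. The span of $\beta_0,\beta_1,\beta_2$ becomes the algebra of diagonal matrices. It is stable under Frobenius, so it descends to an \'etale cubic algebra $E\subset{\rm End}(T)$. The module $T$ is free of rank one over $E$, and the elements of $E$ are self-adjoint. Thus we may write $T=E$ and $\beta_0=\tr(\delta xx')$. The operators given by $\beta_1$ and $\beta_2$ span the two isotropic lines of $E_0\otimes\overline{\gf}_q$. Since these lines are conjugate, \eqref{aniso} holds. Hence $(X,D)$ is isomorphic over $\gf_q$ to the pair given by a row of Table \ref{new}. By Lemma \ref{kernel}(1), $\cC$ is equivalent to the curve \eqref{Px} of that row.

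For all curves in the two tables the map $P$ is injective, so $\cC(\gf_q)=P(X(\gf_q))$. Together with Steps 1--3, this proves Theorem \ref{main2}.

Finally let $q>100$. An equivalence between $\cB(E,\delta)$ and $\cB(E',\delta')$ maps one curve of degree $10$ to the other, since otherwise they would share at most $100$ points. So it induces an isomorphism of the pairs $(X,D)$, possibly semilinear. We have just recovered $E$ from $(X,D)$. Hence the isomorphism has the form $x\mapsto e\varphi(x)$, where $\varphi:E\to E'$ is an isomorphism, possibly semilinear, and $\delta'e^2\in\gf_q^*\varphi(\delta)$. This separates the rows of Table \ref{new}.

Conversely, every $\gf_q$-linear map of this form from $E$ to itself preserves $D$. It comes from exactly one element of ${\rm PGO}(5,q)$, by Lemma \ref{kernel}(1) and because the curve spans $V$. For $\varphi=1$ we need $e^2\in\gf_q^*$, and taking norms shows that $e^2$ is then a square in $\gf_q$. So modulo scalars there are $\frac12\#\{e:e^2=1\}=4,4,1,2,2$ such maps in the five rows. The numbers of automorphisms $\varphi$ preserving the class of $\delta$ are $6,2,3,2,2$. The products are the orders in Table \ref{new}, and Theorem \ref{main1} is proved.

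\section{Conclusion}\label{concl}

We have found five new infinite families of BLT-sets, and with them new flocks and generalized quadrangles in every characteristic $p\ge5$. We have also shown that irreducible curves of small degree carry nothing else. For $23\le q\le67$ the new sets must occur among the sporadic sets of Betten's complete list \cite{Betten}; we have not matched them one by one.

The second part of Problem \ref{prob} remains open in general. Theorem \ref{main2} does not cover characteristic $3$, where plane contact cubics exist. It also says nothing about BLT-sets that have few points on every curve of small degree. It would be interesting to know whether such sets exist over large prime fields.

\section{Appendix}

\subsection{Proof of Lemma \ref{decic}}

Split $E$ over $\overline{\gf}_q$ and put $y_i=\sqrt{\delta_i}\,x_i$. Then $a_i=y_i^2$, and the conic is $a_1+a_2+a_3=0$. Let $\{i,j,k\}=\{1,2,3\}$. On the conic, $4a_i^2-\tr(a^2)=2(a_i^2+a_ja_k)$. So after rescaling the coordinates, $P$ is given by
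\[
u_i=y_i(a_i^2+a_ja_k),\qquad v_i=y_1y_2y_3\,a_i ,
\]
and the form is $4\bigl(\sum u_iu_i'-4\sum v_iv_i'\bigr)$.

{\bfseries The identity.} We have $z_i=y_iy_i'$ and $3\tr(z^2)-\tr(z)^2=2w$, where $w=\sum z_i^2-\sum_{i<j}z_iz_j$. Using $w\sum z_i=\sum z_i^3-3z_1z_2z_3$, we find
\[
w^2\sum_iz_i=\sum_iz_i\bigl(z_i^4+z_i^2z_j^2+z_i^2z_k^2-z_j^4-z_k^4+3z_j^2z_k^2\bigr)-4z_1z_2z_3\sum_iz_i^2 .
\]
The last term is $-4\sum v_iv_i'$. Write $b=a_j$ and $c=a_k$. Then $z_j^2=bb'$, $z_k^2=cc'$ and $z_i^2=(b+c)(b'+c')$. The bracket becomes
\begin{multline*}
(b+c)^2(b'+c')^2+(b+c)(b'+c')(bb'+cc')-b^2b'^2-c^2c'^2+3bcb'c'\\
=(b^2+3bc+c^2)(b'^2+3b'c'+c'^2).
\end{multline*}
Since $b^2+3bc+c^2=a_i^2+a_ja_k$, the first sum is $\sum u_iu_i'$. This proves \eqref{identity}. Taking $x'=x$ shows that the image lies on $\cQ$.

{\bfseries Injectivity and degree.} If $y_1=0$, then $v=0$, $u_1=0$ and $u_2/u_3=(y_2/y_3)^5=y_2/y_3$. So $P$ is defined at the six points with $y_1y_2y_3=0$ and separates them.

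At the other points $v\ne0$, and $v$ determines $(a_1:a_2:a_3)$; fix a representative. At most one of the three numbers $a_i^2+a_ja_k$ vanishes. Indeed, the difference of two of them is $-2a_k(a_i-a_j)$, and $a_i=a_j$ gives $a_i^2+a_ja_k=-a_i^2$. So the ratios $u_i/v_i=(a_i^2+a_ja_k)/(a_iy_jy_k)$ determine two of the products $y_jy_k$, and hence $y$ up to sign.

Thus $P$ is an injective morphism, given by quintics on a conic. It is separable, because $\Delta$ has multiplicity $2$ in \eqref{identity}. Its image therefore has degree $10$.

{\bfseries Quadrics.} The sign changes of the $y_i$ split the space of quadratic relations into eigenspaces. So it suffices to consider relations
\[
\sum\alpha_iu_i^2+R(v)=0\qquad\text{and}\qquad\alpha u_ju_k+u_i\,l(v)=0,
\]
where $R$ is a quadratic form and $l$ a linear form on the plane $\sum v_i=0$. In the first, evaluation at $a=(0,1,-1)$ and its permutations gives $\alpha_1=\alpha_2=\alpha_3$. After subtracting a multiple of the equation of $\cQ$ we are left with a relation $R(v)=0$, which forces $R=0$. In the second, evaluation at $y_i=0$ gives $\alpha=0$, and then $l=0$. \qed

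\subsection{Proof of Lemma \ref{unique}}

Parametrize $\Gamma_\pm$ by cubic vectors $c_+(x)$ and $c_-(y)$. The form $\omega(c_+(x),c_+(x'))$ is nonzero, has bidegree $(3,3)$, and is divisible by $(x-x')^3$. So it is a constant multiple of $(x-x')^3$, and likewise for $c_-$. In particular a contact cubic determines $\omega$ up to a scalar.

Put $G(x,y)=\omega(c_+(x),c_-(y))$. The map $(\gamma_+,\gamma_-)$ is birational onto a curve of bidegree $(3,3)$ on which $G$ vanishes. Hence $X$ is the normalization of $G=0$. On $X$ the vector $c_+\wedge c_-$ has degree $18$, while $P$ has degree $10$. So $c_+\wedge c_-$ has $8$ zeros, counted with multiplicity. They lie over the common points of $\Gamma_+$ and $\Gamma_-$.

{\bfseries The cubics have four common points.} Put a common point at $x=y=0$. Then $G(x,0)$ and $G(0,y)$ are nonzero multiples of $x^3$ and $y^3$. So $G$ has no terms of degree below $3$, except possibly a term $\alpha xy$.

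Suppose that $\alpha=0$. Then the origin is a triple point, and neither axis is tangent there. On any branch, $x$ and $y$ have the same order $e\le3$. Since $D=2(Z_++Z_--\Delta)$, the lowest part of $K$ at that branch is proportional to $(s^e-t^e)^4/(s-t)^2$. For $e=2$ and $e=3$ its coefficients are
\[
(1,2,-1,-4,-1,2,1)\quad\text{and}\quad(1,2,3,0,-3,-6,-3,0,3,2,1).
\]
Both contradict Lemma \ref{kernel}(2). For $e=1$ we get $\ip{P'}{P'}\ne0$ at the branch. But on the open set where $\ip{P'}{P'}\ne0$, the isotropic lines of $\{P,P'\}^\perp/P$ form an unramified double cover, so $\gamma_+\ne\gamma_-$ there. This is again a contradiction.

Hence $\alpha\ne0$. There are two branches, on which $(x,y)$ has orders $(1,2)$ and $(2,1)$, and $c_+\wedge c_-$ has a simple zero on each. So there are exactly four common points $z_1,\dots,z_4$. Moreover each of the cubic maps $\gamma_\pm$ has a ramification point of index $2$. Its monodromy group is therefore $S_3$, and $Z_\pm-\Delta$ is irreducible.

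{\bfseries The pair of cubics is unique.} The points $z_i$ form a basis, and all $\omega_{ij}=\omega(z_i,z_j)$ with $i\ne j$ are nonzero. A contact cubic through the $z_i$ is determined by their cross-ratio on it. Indeed, two such cubics with the same cross-ratio are related by a projectivity ${\rm diag}(d_1,\dots,d_4)$. This multiplies $\omega$ by a scalar, so all products $d_id_j$ with $i\ne j$ are equal, and the projectivity is trivial.

So the cross-ratios $\lambda$ on $\Gamma_+$ and $\mu$ on $\Gamma_-$ differ. By the first paragraph,
\[
\omega_{12}\omega_{34}:\omega_{13}\omega_{24}:\omega_{14}\omega_{23}=\lambda^3:1:(1-\lambda)^3=\mu^3:1:(1-\mu)^3 .
\]
Hence $\mu=\zeta\lambda$ and $1-\mu=\zeta'(1-\lambda)$, where $\zeta$ and $\zeta'$ are primitive cube roots of unity. If they were equal, adding the two equations would give $\zeta=1$. So $\zeta'=\zeta^2$, and then $\lambda=-\zeta$ and $\mu=-\zeta^2$. Renumbering the points, we may take $\zeta$ to be either primitive root.

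Thus $\Gamma_+$ with its four points is unique up to a projectivity. It determines $\omega$ up to a scalar, and then $\Gamma_-$. Finally, $\cC$ is the closure of the set of isotropic lines joining a point of $\Gamma_+$ to a different point of $\Gamma_-$. \qed

\end{document}
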